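\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfh}{\mathbf h}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\Std}{\mathrm{Std}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\title[Hermitian Ikeda lifts via truncation]{Even-degree Hermitian Ikeda lifts via truncation of Fourier series}
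\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeda obtained a Hermitian Ikeda lift of even degree $m$ over a CM extension from a Fourier--Jacobi coefficient of Yamana's lift of degree $m+1$. He found its Arthur parameter and showed that it is multiplicity free and, up to isomorphism, independent of the Fourier--Jacobi index. We give a short proof of this theorem in which no ramified local component has to be identified. The main point is that two lifts with a common nonzero Fourier coefficient become equal after a suitable truncation of their Fourier series. It follows that the lift is independent of the index even as a space of cusp forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ikeda's liftings attach to an elliptic eigenform a Siegel \cite{Ik01} or Hermitian \cite{Ik08} cusp form of higher degree, given by an explicit Fourier series. Over a totally real field, the Siegel case is due to Ikeda and Yamana \cite{IY}, and the Hermitian case of odd degree to Yamana \cite{Ya}. Yamana suggested reaching even degree through the first Fourier--Jacobi coefficient, and Takeda \cite{Ta} carried this out. Our aim is to simplify the proof of Takeda's main theorem.

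Let $E/F$ be a CM extension. Let $\pi_h$ be the unitary cuspidal representation of $\GL_2(\bbA)$ attached to a normalized primitive Hilbert eigenform $h$ of weight $\kappa$. The characters $\vartheta_n$, the weights $(\ell_n,\eta_n)$ and the spaces $\calS_n^{\ell,\eta}$ of holomorphic cusp forms on $G_n=\mathrm U_{n,n}$ are defined in Section~\ref{sec:prelim}. Takeda's representation $\Pi_{m,S}(h)$ and map $I^\kappa_{m,S}(h;\cdot)$ are defined in Section~\ref{sec:construction}, and our conventions for parameters and $L$-functions are in Section~\ref{sec:arthur}. Put
\[
\Psi_m(h)=
\begin{cases}
(\vartheta_m^{-c}\otimes\BC_{E/F}(\pi_h))[m]&\text{if }\pi_h\not\simeq\pi_h\otimes\chi_{E/F},\\
(\vartheta_m^{-c}\theta)[m]\boxplus(\vartheta_m^{-c}\theta^c)[m]&\text{if }\pi_h\simeq\AI_{E/F}(\theta).
\end{cases}
\]

\begin{thm}[{Takeda \cite[Theorem 1.1]{Ta}}]\label{thm:main}
Assume that $m\ge2$ is even and that $\eta_{m+1}$ is integral. Let $S\in F_{>0}$.
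\begin{enumerate}
\item We have $\Pi_{m,S}(h)\neq0$, and $I^\kappa_{m,S}(h;\cdot)$ embeds it $G_m(\bbA_\bfh)$-equivariantly in $\calS_m^{\ell_m,\eta_m}$.
\item Each irreducible automorphic constituent $\sigma$ of the image lies in the global Arthur packet of $\Psi_m(h)$, and
\[
L(s,\sigma,\Std)=\prod_{j=0}^{m-1}L\Bigl(s+\frac{m-1}2-j,\ \vartheta_m^{-c}\otimes\BC_{E/F}(\pi_h)\Bigr).
\]
\item Each such $\sigma$ has multiplicity one, both in the lift and in the discrete spectrum of $G_m$. Up to isomorphism, $\Pi_{m,S}(h)$ does not depend on $S$.
\end{enumerate}
\end{thm}

Most of the work in \cite{Ta} goes into the independence of $S$. The finite places are divided into six types, and the descent of each local constituent is computed with intertwining operators, theta correspondence and Aubert duality. The resulting local signs are then matched by class field theory. We replace all of this by a direct comparison of Fourier series, which proves more. Let $\calV_S$ be the image of $I^\kappa_{m,S}(h;\cdot)$.

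\begin{thm}\label{thm:space}
Under the same assumptions, the subspace $\calV_S$ of $\calS_m^{\ell_m,\eta_m}$ is the same for all $S\in F_{>0}$. It is a multiplicity-free $G_m(\bbA_\bfh)$-module. For each $T\in\Her_m(F)_{>0}$, the $T$-th Fourier coefficient is nonzero on exactly one of its irreducible submodules.
\end{thm}

The idea is as follows. Outside a finite set $\Sigma$ of places, $S$ is the norm of a unit. Hence the $T$-th Fourier coefficient of a form $f\in\calV_S$ is the product of a factor that depends on neither $f$ nor $S$ and a $\Sigma$-adically locally constant function of $T$. A linear combination of unipotent translates of $f$ keeps only the terms with $T$ close to a given $T_0$, and there the second factor is constant. So, up to a scalar, the truncated form depends on neither $f$ nor $S$.

This adapts the proof of strong multiplicity one by Casselman \cite{Ca} and Piatetski-Shapiro \cite{PS}, in which Kirillov functions are made to agree at the bad places. The unfolding in Section~\ref{sec:construction} and the orbit computation in Section~\ref{sec:arthur} go back to Ikeda \cite{Ik94} and Yamana \cite[\S10]{Ya}; we include their proofs. The nonvanishing argument and the passage from Satake parameters to the global packet follow \cite{Ta}. We also mention the earlier work of Ito \cite[\S3]{It}, who defined Ikeda lifts on $G_n$ through the endoscopic classification when $\pi_h$ has central character $\chi_{E/F}^{n-1}$. By examining the possible local packets, he showed that these lifts have multiplicity one and that, for even $n$, their finite components are stable under similitudes.

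Theorem~\ref{thm:space} rests only on Yamana's odd-degree lift and standard facts. Mok's classification is used, as in \cite{Ta}, for assertion (2) and for the multiplicity in the whole discrete spectrum. No result of \cite{Ta} is used. That paper also describes the ramified components and compares the lift with Ikeda's over $\mathbb Q$. These results are not part of Theorem~\ref{thm:main}, and we do not reprove them.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:construction} computes the Fourier expansion of the lift and proves (1). Section~\ref{sec:arthur} proves (2) and multiplicity one in the discrete spectrum. Section~\ref{sec:global}, which does not depend on Section~\ref{sec:arthur}, proves Theorem~\ref{thm:space} and with it the rest of (3).

\subsection*{Notation}
Let $c$ be the conjugation of $E/F$, and $\chi_{E/F}$ the associated quadratic character. The sets of real and finite places of $F$ are $\bfa$ and $\bfh$, and $\bbA=F_\infty\times\bbA_\bfh$ is its adele ring. Put $E_v=E\otimes_FF_v$ and $|x|_E=|xx^c|_F$. For a character $\lambda$, put $\lambda^{-c}(x)=\lambda(x^c)^{-1}$. Let $e_\infty(x)=\prod_{v\in\bfa}\exp(2\pi\sqrt{-1}\,x_v)$, and let $\psi$ be the character of $F\backslash\bbA$ that equals $e_\infty$ on $F_\infty$.

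We write $A^*={}^tA^c$ and $B[A]=A^*BA$, and use $\oplus$ for block diagonal sums. The $F$-space of Hermitian matrices of size $n$ is $\Her_n$, and the subscript $>0$ means totally positive definite. For such a matrix $B$ and $\ell\in\mathbb R^\bfa$, put $|\det B|_\infty^\ell=\prod_{v\in\bfa}(\det B_v)^{\ell_v}$. For a unipotent group $H$, the quotient $[H]=H(F)\backslash H(\bbA)$ has volume one.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unitary groups and parabolic subgroups}
Let $G_n$ be the $F$-group defined by $g^*J_ng=J_n$, where $J_n=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$. Its Siegel parabolic subgroup $P_n$ consists of the products of
\[
\bfm(A)=\begin{pmatrix}A&0\\0&(A^*)^{-1}\end{pmatrix}
\quad\text{and}\quad
\bfn(z)=\begin{pmatrix}1_n&z\\0&1_n\end{pmatrix}\qquad(z\in\Her_n).
\]
The $\bfn(z)$ form the unipotent radical $N_n$, whose characters are $\psi_B(\bfn(z))=\psi(\tr Bz)$. For $v\in\bfh$, put $K_{n,v}=G_n(\mathcal O_{F_v})$. For a quasi-character $\zeta$ of $E_v^\times$, the degenerate principal series $I_{n,v}(\zeta)$ is the space of smooth functions on $G_n(F_v)$ with
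\[
\varphi(\bfm(A)\bfn(z)g)=\zeta(\det A)|\det A|_E^{n/2}\varphi(g).
\]

From now on, $m\geq2$ is even and $r=m+1$. Let $e_1,\dots,e_{2r}$ be the standard basis of $E^{2r}$. We identify $G_m$ with the subgroup of $G_r$ fixing $e_1$ and $e_{r+1}$, so that $\bfm(A)$ becomes $\bfm(1\oplus A)$. Let $X$ be the space $M_{1,m}(E)$ of row vectors, viewed as a group over $F$. For $x,y\in X$ and $t\in\mathbb G_a$, put
\[
u(x,y,t)=\bfm\begin{pmatrix}1&x\\0&1_m\end{pmatrix}\bfn\begin{pmatrix}t&y\\y^*&0\end{pmatrix},
\qquad u(x)=u(x,0,0).
\]
These elements form a Heisenberg group $U$ with center $\{u(0,0,t)\}$. The stabilizer of $e_1$ in $G_r$ is the Jacobi group $\calJ=U\rtimes G_m$.

\subsection{Hermitian automorphic forms}\label{sec:forms}
For $g_\infty=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G_n(F_\infty)$ and $\ell\in\bbZ^\bfa$, put
\[
Z=Z(g_\infty)=(\sqrt{-1}A+B)(\sqrt{-1}C+D)^{-1},\qquad
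j_\ell(g_\infty)=\prod_{v\in\bfa}\det(\sqrt{-1}C_v+D_v)^{\ell_v}.
\]
For $\eta\in\bbZ^\bfa$, put $\varepsilon^\eta(z)=\prod_{v\in\bfa}(z_v/|z_v|)^{\eta_v}$. The space $\calS_n^{\ell,\eta}$ of holomorphic cusp forms consists of the smooth functions $f$ on $G_n(F)\backslash G_n(\bbA)$ that are fixed by an open subgroup of $G_n(\bbA_\bfh)$ and have expansions
\begin{equation}\label{eq:expansion}
f(gg_\infty)=\varepsilon^\eta(\det g_\infty)\,j_\ell(g_\infty)^{-1}\sum_{B\in\Her_n(F)_{>0}}a(f,g,B)\,e_\infty(\tr BZ)
\qquad(g\in G_n(\bbA_\bfh)).
\end{equation}
The $B$-th term on the right is $f_B(gg_\infty)=\int_{[N_n]}f(\nu gg_\infty)\overline{\psi_B(\nu)}\,d\nu$. In particular,
\begin{equation}\label{eq:unipotent}
a(f,\bfn(z)g,B)=\psi(\tr Bz)\,a(f,g,B)\qquad(z\in\Her_n(\bbA_\bfh)).
\end{equation}

By a \emph{submodule} of $\calS_n^{\ell,\eta}$ we mean a subspace stable under right translation by $G_n(\bbA_\bfh)$. As $\calS_n^{\ell,\eta}$ is admissible and unitary, every submodule is a direct sum of irreducible ones. A submodule $\tau$ generates the cuspidal representation $\mathcal D\otimes\tau$ of $G_n(\bbA)$, where $\mathcal D$ is the irreducible lowest weight module of weight $(\ell,\eta)$. The irreducible automorphic constituents of $\tau$ are thus the $\mathcal D\otimes\tau'$ with $\tau'\subset\tau$ irreducible.

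Let $\omega_h$ be the central character of $\pi_h$. As in \cite{Ta}, fix unitary Hecke characters $\chi_-$ and $\vartheta^+$ of $E$ extending $\chi_{E/F}$ and $\omega_h$, and set $\vartheta^-=\vartheta^+\chi_-^{-1}$. For each of these characters $\lambda$, write $\lambda_\infty=\varepsilon^{\ell_\infty(\lambda)}$. Let $\vartheta_n$ be $\vartheta^+$ for odd $n$ and $\vartheta^-$ for even $n$, and put
\[
\ell_n=\kappa+n-1,\qquad \eta_n=\tfrac12\bigl(\ell_n+\ell_\infty(\vartheta_n)\bigr).
\]
We assume that $\eta_r\in\bbZ^\bfa$. The entries of $\ell_\infty(\chi_-)$ are odd, so $\eta_r-\eta_m=\frac12(1+\ell_\infty(\chi_-))$ and $\eta_m$ are integral too.

\subsection{The Weil representation and theta functions}
For $S\in F_{>0}$, the Weil representation $\omega_S$ of $\calJ(\bbA)$ with splitting character $\chi_-$ acts on Schwartz functions on $X(\bbA)$; see \cite[\S2]{Ya}. Both globally and locally,
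\begin{equation}\label{eq:weil}
\begin{aligned}
\omega_S(u(x'))\Phi(x)&=\Phi(x+x'),\\
\omega_S(u(0,y,t))\Phi(x)&=\psi(S(t+xy^*+yx^*))\Phi(x),\\
\omega_S(\bfn(z))\Phi(x)&=\psi(Sxzx^*)\Phi(x),\\
\omega_S(\bfm(A))\Phi(x)&=\chi_-(\det A)|\det A|_E^{1/2}\Phi(xA).
\end{aligned}
\end{equation}
The Gaussian $\Phi^\circ(x)=e_\infty(\sqrt{-1}Sxx^*)$ on $X(F_\infty)$ obeys the usual rule
\begin{equation}\label{eq:gauss}
\omega_S(g_\infty)\Phi^\circ(x)=\varepsilon^{\eta_r-\eta_m}(\det g_\infty)\,j_1(g_\infty)^{-1}e_\infty(SxZx^*)
\qquad(g_\infty\in G_m(F_\infty)).
\end{equation}
For a Schwartz function $\Phi$ on $X(\bbA_\bfh)$, put $\Phi_S=\Phi\otimes\Phi^\circ$. The theta function
\[
\Theta_S(\gamma;\Phi)=\sum_{\xi\in X(F)}\omega_S(\gamma)\Phi_S(\xi)=\sum_{\xi\in X(F)}\omega_S(u(\xi)\gamma)\Phi_S(0)
\qquad(\gamma\in\calJ(\bbA))
\]
is left $\calJ(F)$-invariant.

\section{Construction of the even-degree lift}\label{sec:construction}

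\subsection{Yamana's lift of odd degree}
Yamana attaches to $h$ and $\vartheta^+$ an irreducible admissible representation $\Pi=\bigotimes'_{v\in\bfh}\Pi_v$ of $\mathrm{GU}_{r,r}(\bbA_\bfh)$, denoted $\Pi_r(h)$ in \cite{Ta}. The product is restricted with respect to $K_{r,v}$-fixed vectors $\phi_v^\circ$, given for almost all $v$. He also defines a Shalika functional $\calW_{B,v}$ on $\Pi_v$ for each nondegenerate $B\in\Her_r(F_v)$. We regard $\Pi$ as a representation of $G_r(\bbA_\bfh)$ and use only the following properties.

\begin{thm}[Yamana \cite{Ya}]\label{thm:yamana}\leavevmode
\begin{enumerate}
\item[(a)] $\calW_{B,v}(\bfm(A)\phi)=\vartheta_v^+(\det A)\,\calW_{B[A],v}(\phi)$ for $A\in\GL_r(E_v)$ and $\phi\in\Pi_v$.
\item[(b)] If $B\in\Her_r(F)_{>0}$, then $\calW_{B,v}(\phi_v^\circ)=1$ for almost all $v$, and the functional $\calW_B=\bigotimes_v\calW_{B,v}$ on $\Pi$ is nonzero.
\item[(c)] For each $\phi\in\Pi$ there is a form $\calF^\phi\in\calS_r^{\ell_r,\eta_r}$ with $a(\calF^\phi,g,B)=|\det B|_\infty^{\ell_r/2}\,\calW_B(g\phi)$.
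\item[(d)] For almost all $v$, the representation $\Pi_v$ embeds in $I_{r,v}(\zeta_v^+)$. Here $\mu_v\oplus\omega_{h,v}\mu_v^{-1}$ is the parameter of $\pi_{h,v}$, and $\zeta_v^\pm=(\vartheta_v^\pm)^{-c}\,(\mu_v\circ N_{E_v/F_v})$.
\end{enumerate}
\end{thm}

In \cite{Ya}, (a) is the transformation law of the family of Shalika functionals (Definitions 3.1--3.2 and \S\S4, 7). For (b), see Proposition 4.5(2), Corollary 6.4 and Lemma 9.2. Assertion (c) is Theorem 1.1, and (d) is in Propositions 6.2--6.3 and Appendix B.

\subsection{Fourier--Jacobi construction}
Let $\overline\omega_{S,\bfh}$ be the complex conjugate of the finite part of $\omega_S$, and let $\calJ(\bbA_\bfh)$ act diagonally on $\Pi\otimes\overline\omega_{S,\bfh}$. Define a linear map $\widetilde I_S$ from this space to smooth functions on $G_m(F)\backslash G_m(\bbA)$ by
\[
\widetilde I_S(\phi\otimes\overline\Phi)(g)=\int_{[U]}\calF^\phi(ug)\,\overline{\Theta_S(ug;\Phi)}\,du.
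\]
It is $G_m(\bbA_\bfh)$-equivariant, and it is $U(\bbA_\bfh)$-invariant because $U$ is normal in $\calJ$. By definition,
\[
\Pi_{m,S}(h)=(\Pi\otimes\overline\omega_{S,\bfh})/\ker\widetilde I_S,
\]
and $I^\kappa_{m,S}(h;\cdot)$ is the induced isomorphism onto the image $\calV_S$ of $\widetilde I_S$.

\subsection{Fourier coefficients and nonvanishing}
Define a linear map $w\mapsto w^\flat$ from $\Pi\otimes\overline\omega_{S,\bfh}$ to $\Pi$ by
\[
(\phi\otimes\overline\Phi)^\flat=\int_{X(\bbA_\bfh)}\overline{\Phi(x)}\,u(x)\phi\,dx.
\]
The integral is a finite sum. The map is surjective, since $(\phi\otimes\overline\Phi)^\flat=\phi$ when $\Phi$ has integral one and is supported close enough to $0$. From $u(x)\bfm(1\oplus A)=\bfm(1\oplus A)u(xA)$ and \eqref{eq:weil}, we get
\begin{equation}\label{eq:flat}
(\bfm(A)w)^\flat=\chi_-(\det A)^{-1}|\det A|_E^{-1/2}\,\bfm(1\oplus A)\,w^\flat
\qquad(A\in\GL_m(\bbA_{E,\bfh})).
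\end{equation}
We say that $T\in\Her_m(F)_{>0}$ \emph{occurs} in a submodule $\tau$ if $a(f,1,T)\ne0$ for some $f\in\tau$. By translation, some $T$ occurs in each nonzero submodule.

\begin{prop}\label{prop:fourier}
We have $\calV_S\subset\calS_m^{\ell_m,\eta_m}$, and there is a constant $c_S>0$ such that
\begin{equation}\label{eq:fourier}
a(\widetilde I_S(w),g,T)=c_S\,|\det T|_\infty^{\ell_r/2}\,\calW_{S\oplus T}\bigl((gw)^\flat\bigr)
\end{equation}
for all $w$, $g\in G_m(\bbA_\bfh)$ and $T\in\Her_m(F)_{>0}$. Every such $T$ occurs in $\calV_S$.
\end{prop}

\begin{proof}
Let $f=\widetilde I_S(\phi\otimes\overline\Phi)$ and $T\in\Her_m(F)$. Put $H=U\rtimes N_m=N_r\rtimes u(X)$, and extend $\psi_T$ to $H(\bbA)$ trivially on $U(\bbA)$. By \eqref{eq:weil}, the function $\gamma\mapsto\omega_S(\gamma)\Phi_S(0)$ transforms on the left by $\psi_{S\oplus0}$ under $N_r(\bbA)$. Unfolding the theta series therefore gives, for $g'\in G_m(\bbA)$,
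\[
f_T(g')=\int_{[H]}\calF^\phi(\gamma g')\,\overline{\Theta_S(\gamma g';\Phi)\,\psi_T(\gamma)}\,d\gamma
=\int_{X(\bbA)}\calF^\phi_{S\oplus T}(u(x)g')\,\overline{\omega_S(g')\Phi_S(x)}\,dx.
\]
The unfolding is legitimate because $\calF^\phi$ is bounded. The result is zero unless $T$ is totally positive definite, which we now assume.

Write $g'=gg_\infty$. By Theorem~\ref{thm:yamana}(c), the last integral is $|\det(S\oplus T)|_\infty^{\ell_r/2}\,\calW_{S\oplus T}((g(\phi\otimes\overline\Phi))^\flat)$ times an integral over $X(F_\infty)$. For $x\in X(F_\infty)$, the element $u(x)g_\infty$ has the same determinant and automorphy factor as $g_\infty$, and
\[
Z(u(x)g_\infty)=\begin{pmatrix}\sqrt{-1}+xZx^*&xZ\\Zx^*&Z\end{pmatrix},\qquad Z=Z(g_\infty).
\]
By \eqref{eq:expansion} and \eqref{eq:gauss}, the archimedean integral equals
\[
\varepsilon^{\eta_m}(\det g_\infty)\,j_{\ell_r}(g_\infty)^{-1}\,\overline{j_1(g_\infty)}^{\,-1}\,
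e_\infty(\sqrt{-1}S+\tr TZ)\int_{X(F_\infty)}|e_\infty(SxZx^*)|^2\,dx.
\]
Up to a positive constant depending on $S$, the Gaussian integral is
\[
\prod_{v\in\bfa}\det\Bigl(\frac{Z_v-Z_v^*}{2\sqrt{-1}}\Bigr)^{-1}=|j_1(g_\infty)|^2.
\]
As $\ell_r-1=\ell_m$, the function $f$ has an expansion \eqref{eq:expansion} of weight $(\ell_m,\eta_m)$ with coefficients \eqref{eq:fourier}. Finally, $T$ occurs in $\calV_S$ because $\calW_{S\oplus T}\neq0$ and $w\mapsto w^\flat$ is surjective.
\end{proof}

This proves Theorem~\ref{thm:main}(1).

\section{Arthur parameters and global packets}\label{sec:arthur}

\subsection{Endoscopic classification}
Consider a formal sum $\Psi=\boxplus_i\,\pi_i[d_i]$, where the $\pi_i$ are unitary cuspidal representations of general linear groups over $E$. Attach to it the isobaric representation
\[
\pi_\Psi=\boxplus_i\boxplus_{j=0}^{d_i-1}\pi_i\,|\det|_E^{(d_i-1)/2-j}.
\]
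By \cite[Theorem 4.4]{JS}, the Satake parameters of $\pi_\Psi$ at almost all places determine its cuspidal summands with their multiplicities. Since the $\pi_i$ are unitary, these summands determine $\Psi$. By quadratic base change \cite[Chapter 3, Theorem 4.2]{AC}, $\Psi_m(h)$ is a sum of this kind, and in both cases
\begin{equation}\label{eq:isobaric}
\pi_{\Psi_m(h)}=\boxplus_{j=0}^{m-1}\bigl(\vartheta_m^{-c}\otimes\BC_{E/F}(\pi_h)\bigr)|\det|_E^{(m-1)/2-j}.
\end{equation}

We use the following results, with the standard base change embedding throughout.

\begin{thm}\label{thm:mok}\leavevmode
\begin{enumerate}
\item[(a)] {\rm(Mok \cite[Theorems 2.5.1 and 2.5.2]{Mok})} The discrete spectrum of $G_m$ is the direct sum, over the discrete parameters $\Psi$ of $G_m$, of those members of the packet $\Pi_\Psi=\bigotimes'_v\Pi_{\Psi_v}$ that satisfy Arthur's sign condition. At almost all places, the Satake parameter of a member of $\Pi_\Psi$ transfers to that of $\pi_\Psi$.
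\item[(b)] {\rm(M\oe glin \cite{Moe}, M\oe glin--Renard \cite[Th\'eor\`eme 1.3]{MR})} If $\Psi_v$ is bounded, then the multiset $\Pi_{\Psi_v}$ has no repeated member.
\end{enumerate}
\end{thm}

Packets of unbounded local parameters are defined by parabolic induction. Part (b) is what allows packets to be treated as sets, as they are in \cite{Ta}; compare \cite[\S3.3]{It}. For the results assumed in \cite{Mok}, see \cite{AGIKMS,HD}.

For $\sigma\in\Pi_\Psi$, the standard $L$-function is that of the transfer: $L(s,\sigma,\Std)=L(s,\pi_\Psi)$. This is also its meaning in \cite[\S4]{Ta}, where it is read off from $\Psi$.

\subsection{Unramified local parameters}
Fix $v\in\bfh$. In this subsection a group stands for its $F_v$-points. For a smooth representation $\rho$ of $\calJ$, let $\FJ(\rho)=(\rho\otimes\overline\omega_{S,v})_U$ be the $G_m$-module of coinvariants. The functor $\FJ$ is exact, because $U$ is an increasing union of compact subgroups.

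\begin{lem}\label{lem:mackey}
For every quasi-character $\zeta$, we have $\FJ(I_{r,v}(\zeta))\simeq I_{m,v}(\zeta\chi_{-,v}^{-1})$.
\end{lem}

\begin{proof}
For $g\in G_r$, write $\xi=ge_1=\binom pq$ with $p,q\in E_v^r$. The set $O=\{g: qq^*\neq0\}$ is open, and it is stable under $P_r$ on the left and $\calJ$ on the right. Let $I^0\subset I_{r,v}(\zeta)$ be the space of sections vanishing outside $O$. The unipotent element
\[
g\,u(0,0,t)\,g^{-1}=1+t\,\xi\xi^*J_r
\]
has lower left block $-tqq^*$, so it lies in $P_r$ if $g\notin O$. Hence the center of $U$ acts trivially on $I_{r,v}(\zeta)/I^0$. It acts on $\overline\omega_{S,v}$ by a nontrivial character, so $\FJ(I_{r,v}(\zeta))=\FJ(I^0)$.

Let $g\in O$. Then $q$ is nonzero in each field factor of $E_v$, and left multiplication by some $\bfm(A)$ makes $q={}^t(1,0,\dots,0)$. As $\xi$ is isotropic, the first entry of $p$ now lies in $F_v$, and left multiplication by some $\bfn(z)$ makes $p=0$. Thus $O=P_rw_0\calJ$, where $w_0e_1=e_{r+1}$, $w_0e_{r+1}=-e_1$, and $w_0$ fixes the other basis vectors.

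The group $\calJ\cap w_0^{-1}P_rw_0$ is the stabilizer in $\calJ$ of the span of $e_2,\dots,e_{r+1}$. It equals $YP_m$, where $Y=\{u(0,y,0)\}$. Writing $\ind$ for unnormalized compact induction, we obtain
\[
I^0\otimes\overline\omega_{S,v}\simeq\ind_{UP_m}^{\calJ}R,\qquad R=\ind_{YP_m}^{UP_m}(\lambda\otimes\overline\omega_{S,v}),
\]
where $\lambda$ is trivial on $YN_m$ and $\lambda(\bfm(A))=\zeta(\det A)|\det A|_E^{r/2}$. Since $U$ is normal in $\calJ$, it follows that $\FJ(I^0)\simeq\ind_{P_m}^{G_m}R_U$.

Integration over $Y\backslash U$ identifies the vector space $R_U$ with $(\lambda\otimes\overline\omega_{S,v})_Y$. By \eqref{eq:weil}, the latter is one-dimensional, the quotient map being evaluation at $0$. The group $N_m$ acts trivially on $R_U$, and $\bfm(A)$ acts by
\[
\zeta(\det A)|\det A|_E^{r/2}\cdot\chi_{-,v}(\det A)^{-1}|\det A|_E^{1/2}\cdot|\det A|_E^{-1}
=(\zeta\chi_{-,v}^{-1})(\det A)\,|\det A|_E^{m/2}.
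\]
The three factors come from $\lambda$, from $\overline\omega_{S,v}$, and from the substitution $x\mapsto xA$ on $Y\backslash U$.
\end{proof}

\subsection{Identification of the global packet}

\begin{prop}\label{prop:packet}
Every irreducible automorphic constituent $\sigma$ of $\calV_S$ belongs to $\Pi_{\Psi_m(h)}$ and has multiplicity one in the discrete spectrum.
\end{prop}

\begin{proof}
Write $\sigma=\mathcal D\otimes\tau$, where $\tau\simeq\bigotimes'_v\tau_v$ is a direct summand of $\calV_S$. Compose $\widetilde I_S$ with a projection onto $\tau$. Fixing a suitable vector and a suitable linear form away from $v$, we obtain a nonzero $G_m(F_v)$-map $\FJ(\Pi_v)\to\tau_v$. Since $\chi_-^c=\chi_-^{-1}$, we have $\zeta_v^+\chi_{-,v}^{-1}=\zeta_v^-$. By Theorem~\ref{thm:yamana}(d), exactness and Lemma~\ref{lem:mackey}, $\tau_v$ is the spherical subquotient of $I_{m,v}(\zeta_v^-)$ for almost all $v$.

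By induction in stages, $I_{m,v}(\zeta_v^-)$ lies in the principal series induced from the characters $\zeta_v^-|\cdot|_E^{j-(m-1)/2}$, $0\le j<m$. So the Satake parameter of $\tau_v$ transfers to
\[
\bigl(\zeta_v^-\oplus(\zeta_v^-)^{-c}\bigr)\otimes\bigoplus_{j=0}^{m-1}|\cdot|_E^{(m-1)/2-j}.
\]
From $\vartheta^-(\vartheta^-)^c=\omega_h\circ N_{E/F}$ we get $(\zeta_v^-)^{-c}=(\vartheta_v^-)^{-c}\,((\omega_{h,v}\mu_v^{-1})\circ N_{E_v/F_v})$. The displayed parameter is therefore that of \eqref{eq:isobaric}. Being cuspidal, $\sigma$ lies in some $\Pi_\Psi$ by Theorem~\ref{thm:mok}(a). For any such $\Psi$, the representation $\pi_\Psi$ agrees with \eqref{eq:isobaric} at almost all places, so $\Psi=\Psi_m(h)$.

For the multiplicity, it remains to see that no local packet of $\Psi_m(h)$ has a repeated member. If $\pi_{h,v}$ is tempered, as it is for $v\in\bfa$, this is Theorem~\ref{thm:mok}(b). Otherwise $\pi_{h,v}$ is a complementary series, and the packet is given by $I_{m,v}(\zeta_v^-)$, where $|\zeta_v^-|=|\cdot|_E^s$ with $0<|s|<\frac12$. This representation is irreducible, since reducibility requires $2s\in\bbZ$ \cite[Theorems 1.1--1.3]{KS}.
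\end{proof}

The formula for $L(s,\sigma,\Std)$ now follows from \eqref{eq:isobaric}. This proves Theorem~\ref{thm:main}(2).

\section{Global decomposition}\label{sec:global}

In this section, $\Sigma\subset\bfh$ is a finite set outside which $E/F$ and $\vartheta^+$ are unramified and $\phi_v^\circ$ is defined. Put
\[
F_\Sigma=\prod_{v\in\Sigma}F_v,\qquad
K^\Sigma=\prod_{v\in\bfh\setminus\Sigma}K_{m,v},\qquad
M^\Sigma=\{A\in\GL_m(\bbA_{E,\bfh}): A_v=1\text{ for }v\in\Sigma\}.
\]

\begin{lem}\label{lem:determine}
A $K^\Sigma$-fixed form $f\in\calS_m^{\ell_m,\eta_m}$ is determined by the coefficients $a(f,\bfm(A),T)$ with $A\in M^\Sigma$ and $T\in\Her_m(F)_{>0}$.
\end{lem}

\begin{proof}
Suppose that they all vanish. By \eqref{eq:expansion}, \eqref{eq:unipotent} and the Iwasawa decomposition, $f$ vanishes at every point of $G_m(\bbA)$ whose components in $\Sigma$ are trivial. The group $G_m$ is rational by the Cayley transform, so $G_m(F)$ is dense in $G_m(F_\Sigma)$ \cite[\S7.1]{PR}. As $f$ is continuous and left $G_m(F)$-invariant, $f=0$.
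\end{proof}

For $A\in M^\Sigma$ and $T\in\Her_m(F)_{>0}$, put
\[
C^\Sigma(A,T)=|\det T|_\infty^{\ell_r/2}\,\chi_-(\det A)^{-1}|\det A|_E^{-1/2}
\prod_{v\in\bfh\setminus\Sigma}\calW_{1\oplus T,v}\bigl(\bfm(1\oplus A_v)\phi_v^\circ\bigr).
\]
Almost all factors of the product equal $1$. Note that $S$ does not appear in this expression.

\begin{lem}\label{lem:factor}
Let $f\in\calV_S$. For every sufficiently large $\Sigma$, there is a locally constant function $b$ on the set of nondegenerate matrices in $\Her_m(F_\Sigma)$ such that
\[
a(f,\bfm(A),T)=b(T)\,C^\Sigma(A,T)\qquad(A\in M^\Sigma,\ T\in\Her_m(F)_{>0}).
\]
\end{lem}

\begin{proof}
Write $f=\widetilde I_S(w)$. Take $\Sigma$ so large that $S$ is a unit outside $\Sigma$ and $w^\flat=\phi_\Sigma\otimes\bigotimes_{v\notin\Sigma}\phi_v^\circ$ with $\phi_\Sigma\in\bigotimes_{v\in\Sigma}\Pi_v$.

Let $v\in\bfh\setminus\Sigma$. As $v$ is unramified in $E$, we have $S=\alpha\alpha^c$ for a unit $\alpha$ of $E_v$, and so $S\oplus T=(1\oplus T)[\alpha\oplus1_m]$. The element $\bfm(\alpha\oplus1_m)$ commutes with $\bfm(1\oplus A_v)$ and fixes $\phi_v^\circ$, and $\vartheta_v^+(\alpha)=1$. Theorem~\ref{thm:yamana}(a) gives
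\[
\calW_{S\oplus T,v}\bigl(\bfm(1\oplus A_v)\phi_v^\circ\bigr)=\calW_{1\oplus T,v}\bigl(\bfm(1\oplus A_v)\phi_v^\circ\bigr).
\]
By \eqref{eq:flat} and \eqref{eq:fourier}, the required identity holds with
\[
b(T)=c_S\,\calW_{S\oplus T,\Sigma}(\phi_\Sigma),\qquad\text{where }\calW_{B,\Sigma}=\bigotimes_{v\in\Sigma}\calW_{B_v,v}.
\]

It remains to show that $B\mapsto\calW_{B,\Sigma}(\phi_\Sigma)$ is locally constant. Choose an open subgroup $L$ of $\prod_{v\in\Sigma}\GL_r(E_v)$ such that $\bfm(L)$ fixes $\phi_\Sigma$ and $\vartheta^+(\det L)=1$. By Theorem~\ref{thm:yamana}(a), the function is constant on $B[L]$. For nondegenerate $B$, this set is a neighborhood of $B$, because the differential $D\mapsto D^*B+BD$ of the orbit map is surjective.
\end{proof}

\begin{prop}\label{prop:meet}
Let $S,S'\in F_{>0}$, and let $\tau\subset\calV_S$ and $\tau'\subset\calV_{S'}$ be submodules. If some $T_0$ occurs in both, then $\tau\cap\tau'\neq0$.
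\end{prop}

\begin{proof}
Choose $f\in\tau$ and $f'\in\tau'$ with $a(f,1,T_0)=a(f',1,T_0)=1$. Take $\Sigma$ so large that $K^\Sigma$ fixes both forms and Lemma~\ref{lem:factor} applies to both, with functions $b$ and $b'$. Then
\[
b(T_0)\,C^\Sigma(1,T_0)=1=b'(T_0)\,C^\Sigma(1,T_0).
\]
Hence $b=b'$ on a compact open neighborhood $\Omega$ of $T_0$ in $\Her_m(F_\Sigma)$.

By Fourier inversion, there is $\beta\in C_c^\infty(\Her_m(F_\Sigma))$ with $\int\beta(z)\psi(\tr Tz)\,dz=1_\Omega(T)$ for all $T$. Put
\[
f^\Omega(g)=\int_{\Her_m(F_\Sigma)}\beta(z)\,f(g\,\bfn(z))\,dz.
\]
This is a finite linear combination of translates of $f$. It lies in $\tau$ and is fixed by $K^\Sigma$. Define $f'^{\,\Omega}\in\tau'$ in the same way. For $A\in M^\Sigma$, the elements $\bfm(A)$ and $\bfn(z)$ commute, so \eqref{eq:unipotent} gives
\[
a(f^\Omega,\bfm(A),T)=1_\Omega(T)\,b(T)\,C^\Sigma(A,T)=1_\Omega(T)\,b'(T)\,C^\Sigma(A,T)=a(f'^{\,\Omega},\bfm(A),T).
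\]
By Lemma~\ref{lem:determine}, $f^\Omega=f'^{\,\Omega}$. This form is nonzero, since $a(f^\Omega,1,T_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $\tau\subset\calV_S$ be irreducible, and let $T$ occur in $\tau$. By Proposition~\ref{prop:fourier}, $T$ also occurs in $\calV_{S'}$. Proposition~\ref{prop:meet} gives $\tau\cap\calV_{S'}\neq0$, and so $\tau\subset\calV_{S'}$. Since $\calV_S$ is the sum of its irreducible submodules, $\calV_S\subset\calV_{S'}$. By symmetry the two spaces are equal.

Each $T\in\Her_m(F)_{>0}$ occurs in $\calV_S$, hence in an irreducible submodule. That submodule is unique by Proposition~\ref{prop:meet}.

Suppose that $\iota:\tau\to\tau'$ is an isomorphism between distinct irreducible submodules of $\calV_S$. Choose $f\in\tau$ and $T$ with $a(f,1,T)\neq0$, and then a scalar $t\neq0$ with $a(f+t\iota f,1,T)\neq0$. Now $T$ occurs in both $\tau$ and $(1+t\iota)\tau$, whose intersection is zero. This contradicts Proposition~\ref{prop:meet}.
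\end{proof}

In particular, $\Pi_{m,S}(h)\simeq\calV_S=\calV_{S'}\simeq\Pi_{m,S'}(h)$, and this representation is multiplicity free. Together with Proposition~\ref{prop:packet}, this proves assertion (3) and completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton University Press, 1989.

\bibitem{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

\bibitem{Ca} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{Ik94} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. \textbf{34} (1994), 615--636.

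\bibitem{Ik01} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. (2) \textbf{154} (2001), 641--681.

\bibitem{Ik08} T. Ikeda, \emph{On the lifting of Hermitian modular forms}, Compos. Math. \textbf{144} (2008), 1107--1154.

\bibitem{IY} T. Ikeda and S. Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert--Siegel cusp forms}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1121--1181.

\bibitem{It} N. Ito, \emph{On Miyawaki lifts with respect to Hermitian Maass lifts}, arXiv:1911.10177.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic forms. II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem{KS} S. S. Kudla and W. J. Sweet, Jr., \emph{Degenerate principal series representations for $U(n,n)$}, Israel J. Math. \textbf{98} (1997), 253--306.

\bibitem{Moe} C. M\oe glin, \emph{Multiplicit\'e 1 dans les paquets d'Arthur aux places $p$-adiques}, On certain $L$-functions, Clay Math. Proc. 13, Amer. Math. Soc., 2011, 333--374.

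\bibitem{MR} C. M\oe glin and D. Renard, \emph{Sur les paquets d'Arthur des groupes unitaires et quelques cons\'equences pour les groupes classiques}, Pacific J. Math. \textbf{299} (2019), 53--88.

\bibitem{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015), no. 1108.

\bibitem{PS} I. I. Piatetski-Shapiro, \emph{Multiplicity one theorems}, Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 209--212.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Ta} N. Takeda, \emph{Even-degree Hermitian Ikeda lifts via Fourier--Jacobi descent}, arXiv:2609.17396.

\bibitem{Ya} S. Yamana, \emph{On the lifting of Hilbert cusp forms to Hilbert-Hermitian cusp forms}, Trans. Amer. Math. Soc. \textbf{373} (2020), 5395--5438.

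\end{thebibliography}
\end{document}
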